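# Initial correlations and decoherence at zero temperature without the dipole approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a free spinless charge coupled to the electromagnetic field at zero temperature by the full minimal coupling Hamiltonian. Recoil and the $A^2$ term are kept, and the coupling constant and ultraviolet cut off are arbitrary. For a particle initially dressed only by the modes above a frequency $\varpi$, we obtain the time dependence of the coherence between two momenta, with an error of order $(\hbar\varpi/m_0c^2)^{1/6}$ uniformly in time. The known dipole formula is recovered for small velocities at fixed $\varpi t$, but recoil changes the exponent of the later decay. We also prove that no initial correlations of sufficiently low energy can prevent complete decoherence.

## 1. Introduction

A quantum system loses the ability to interfere when its environment keeps a record of its state [1]. For a charged particle such an environment is present even at zero temperature, because the radiation field cannot be switched off [2, 3]. For the same reason the particle and the field are generally correlated at the initial time.

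Bellomo, Compagno and Petruccione [4] studied these correlations by taking the particle in equilibrium with the modes above a frequency $\varpi$ and leaving the other modes in the vacuum. They found a decoherence function that grows first as $(\varpi t)^2$ and then as $\ln\varpi t$. They used the dipole approximation and dropped the $A^2$ term, which makes the model soluble but limits the time of validity [5]. Complete decoherence caused by the infrared modes was proved by Kupsch for a class of soluble models [6].

Beyond the dipole approximation, soft photon decoherence has been studied in the Bloch–Nordsieck approximation [7], where the photons do not change the velocity of the charge [8, 9]. Neuenfeld [10] computed its time dependence for prescribed classical currents. Flow equations in the detector resolution were recently obtained at the same leading order [11, 12].

For the interacting Hamiltonian, the rigorous results concern dressed and scattering states. Chen, Fröhlich and Pizzo constructed these at small coupling [13], and different velocities are known to give inequivalent representations of the field [14]. Hasler and Siebert proved that dressed states exist at any coupling [15]. To our knowledge, neither a decoherence law nor complete decoherence has been derived from the time evolution of this Hamiltonian.

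We derive both. Theorem 1 gives the evolution of partially correlated states, with one error bound for all times. The function appearing in it is an overlap of Bloch–Nordsieck coherent states, of the type found in [10]. What is new is the proof that the interacting system follows it, however long one waits and however strong the coupling. Theorem 2 gives complete decoherence for arbitrary initial correlations of low energy.

## 2. Model

We set $\hbar=c=m_0=1$. The symbol $k$ denotes a wave vector together with a polarization, $\int dk$ includes the polarization sum, $\omega=|k|$ and $n=k/\omega$. The Hamiltonian is

$$
H=\tfrac12[p-A(x)]^2+H_f,\qquad A(x)=\int dk\,g(k)\,[a(k)e^{ik\cdot x}+\text{h.c.}],\qquad g(k)=\frac{\sqrt\alpha}{2\pi}\frac{\mathbf e_k}{\sqrt\omega}1_{\omega\le\Omega}. \tag{1}
$$

Here $H_f$ is the field energy, and the real polarization vectors $\mathbf e_k$ do not depend on $\omega$. We write $a(f)=\int dk\,f^*a$ and $W(f)=\exp[a^\dagger(f)-a(f)]$.

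The conserved quantity is the total momentum $P=p+P_f$, where $P_f$ is the field momentum. The Lee–Low–Pines transformation $e^{ix\cdot P_f}$ [16] reduces $H$ to the operators

$$
H(P)=\tfrac12(P-P_f-A)^2+H_f,\qquad A=A(0), \tag{2}
$$

on Fock space. An initial state $\int dP\,C_P|P\rangle\psi_P$ has the reduced density matrix

$$
\rho^{P,P'}(t)=C_PC_{P'}^*\,\langle e^{-itH(P')}\psi_{P'},\,e^{-itH(P)}\psi_P\rangle . \tag{3}
$$

The transformation leaves $x$ unchanged, so the overlap in (3) gives the contrast and phase of the spatial fringes formed by $P$ and $P'$. In the dipole approximation (3) is the matrix element of [4]. We shall control the more detailed quantity

$$
\varrho(t)=\mathrm{tr}_{\omega<\varpi}\,|e^{-itH(P)}\psi_P\rangle\langle e^{-itH(P')}\psi_{P'}| . \tag{4}
$$

Its trace is the overlap in (3). Its trace norm $\|\varrho\|_1$ is the best contrast available to an observer who can also act on the modes above $\varpi$.

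We use two known facts, valid for all $\alpha$ and $\Omega$ ([15], sections 2 and 3, and references there).

1. $H(P)$ is self-adjoint on $\mathcal D=D(P_f^2+H_f)$. Its lowest energy $E(P)$ is rotation invariant, $E(P)-P^2/2$ is concave, and $E(P)\ge E(0)$.
2. For almost every $P$ with $|P|<1$, the velocity $u=\nabla E(P)$ exists and $|u|\le|P|$. Put
$$
\nu(k)=\omega-k\cdot u,\qquad F(k)=g(k)\cdot u/\nu(k). \tag{5}
$$
The operator $\hat H(P)$ obtained from (2) by $a\to a+F$ is self-adjoint on $\mathcal D$ and has a normalized eigenvector $\varphi$ with eigenvalue $E(P)$.

We call $P$ *regular* if fact 2 holds and $E$ has a second order Taylor expansion at $P$. By concavity and Alexandrov's theorem, almost every $P$ with $|P|<1$ is regular. The idea of using this second derivative in place of a small coupling constant comes from [15].

For regular $P$ there is an $M$ such that, for all $k$,

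$$
E(P-k)\ge E(P)-k\cdot u-M\omega^2,\qquad E(P-k)\ge E(P)-|P|\,\omega . \tag{6}
$$

The first bound follows from the Taylor expansion and $E\ge0$. For $\omega\ge|P|$ the second follows from $E\ge E(0)\ge E(P)-P^2/2$. It extends to $\omega<|P|$ by concavity of $s\mapsto E(P-sn)-s^2/2$; see also [17].

We fix regular momenta $P,P'$ with $u\ne u'$. Primes refer to $P'$, and constants $C,c$ depend only on $\alpha,\Omega,P,P'$. The scales $\sigma,\varepsilon,\varpi$ are always below a small constant. We write $\langle\cdot\rangle_\chi$ for the expectation in $\chi$.

Define

$$
L=H(P)-E(P),\qquad w=P-P_f-A-u,\qquad b(k)=a(k)-F(k). \tag{7}
$$

Then $L\ge0$, $\|w_i(L+1)^{-1/2}\|\le C$, and by (6)

$$
L=\tfrac12w^2+\int dk\,\nu\,b^\dagger b+\text{const},\qquad L_k:=L-k\cdot w+\tfrac12\omega^2\ge-M\omega^2 . \tag{8}
$$

The commutation rules and $k\cdot g=0$ give the pull-through formula

$$
b(k)L=(L_k+\nu)b(k)-j(k),\qquad j(k)=(g+kF)\cdot w-\tfrac12\omega^2F, \tag{9}
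$$

and its integrated form

$$
b(k)e^{-itL}=e^{-it(L_k+\nu)}b(k)+i\int_0^tds\,e^{-i(t-s)(L_k+\nu)}j(k)e^{-isL}. \tag{10}
$$

As usual, these hold for almost every $k$ on $D(L^2)$ and extend by closure.

**Velocity fluctuations.** Taking $k$ of length $\sqrt\varepsilon$ along the axes in (8) gives $\pm\sqrt\varepsilon\,w_i\le C(L+\varepsilon)$. Hence

$$
|\langle\xi,w_i\chi\rangle|\le C\varepsilon^{-1/2}\|(L+\varepsilon)^{1/2}\xi\|\,\|(L+\varepsilon)^{1/2}\chi\| . \tag{11}
$$

Between states of excess energy $\varepsilon$, the velocity therefore differs from $u$ by $O(\sqrt\varepsilon)$. It also follows that

$$
\|(L+\varepsilon)^{-1/2}(L_k-L)(L+\varepsilon)^{-1/2}\|\le\tfrac12\qquad\text{for complex }|k|\le2c\sqrt\varepsilon . \tag{12}
$$

**Energy of the soft modes.** Label the modes below and above $\sigma$ by $<$ and $>$. Let $H_>(P)$ be (2) with the soft modes omitted, and let $T=\int_<dk\,\nu\,b^\dagger b$. We claim that

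$$
T+H_f^<\le C(L+\sigma),\qquad \|H_f^<\chi\|\le C\|(L+\sigma)\chi\|, \tag{13}
$$

$$
\langle T\rangle_\chi\le\langle L\rangle_\chi+C\|(L+\sigma)\chi\|^2 . \tag{14}
$$

Averaging (2) in the soft vacuum gives $H_>(P)\ge E(P)-C\sigma^2$ at every momentum. By (6),

$$
H(P)+(w+u)\cdot A_<+\tfrac12A_<^2=H_>(P-P_f^<)+H_f^<\ge E(P)+(1-|P|)H_f^<-C\sigma^2 .
$$

Since $\|A_<\chi\|^2\le C\sigma\langle H_f^<+\sigma\rangle_\chi$, the Schwarz inequality gives $H_f^<\le C(L+\sigma)$. The same bound on $A_<$ shows that $T+\sigma$ and $H_f^<+\sigma$ are equivalent, both as forms and in norm. This proves the first part of (13).

Next, by (12) and (9),

$$
\begin{aligned}
\|T\chi\|^2&=\int_<dk\,\nu\langle T+\nu\rangle_{b\chi}\le C\int_<dk\,\nu\langle L_k+\nu+\sigma\rangle_{b\chi}\\
&\le C\|T\chi\|\,\|(L+\sigma)\chi\|+C\sigma^{3/2}\|T^{1/2}\chi\|\,\|(L+1)^{1/2}\chi\| .
\end{aligned}
$$

The last term is at most $C\|(L+\sigma)\chi\|^2$, which proves the second part.

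For (14), put $B=P_f^<+A_<$ and $w_>=w+B$. Then

$$
L=T+L_>-B\cdot w_>+\tfrac12B^2,\qquad L_>=H_>(P)-E(P)-\int_<dk\,\nu F^2,
$$

where $L_>$ and $w_>$ act only on the modes above $\sigma$. Average $L_q\ge-Mq^2$ in the soft coherent state of amplitude $F1_{\lambda<\omega<\sigma}$ and let $\lambda\to0$. In this limit $\langle T\rangle\to0$, $\langle B\rangle=O(\sigma)$ and $\langle B^2\rangle=O(\sigma^2)$. Shifting $q$ by $\langle B\rangle$, we get

$$
L_>-q\cdot w_>\ge-C(q^2+\sigma^2)\qquad\text{for all }q .
$$

Since $B_i$ acts on the other modes, the spectral theorem allows us to take $q$ along the $i$-th axis and equal to $3B_i$. Averaging over $i$ gives $L\ge T-C(B^2+\sigma^2)$, and (14) follows from (13).

**Soft fields.** We call $Y=a(y)+a^\dagger(y)+y_0$ a *soft field* if $|y|\le C\omega^{-1/2}1_{\omega<\sigma}$ and $y_0$ is real and $O(\sigma)$. Such fields satisfy

$$
\|Y^2\chi\|\le C\sigma\|(L+\sigma)\chi\|,\qquad \|(L+\sigma)^{1/2}Y\chi\|\le C\sqrt\sigma\,\|(L+\sigma)\chi\| . \tag{15}
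$$

The first bound follows from (13). For the second, use

$$
\langle L\rangle_{Y\chi}=\mathrm{Re}\langle Y^2\chi,L\chi\rangle+\tfrac12\langle[Y,[L,Y]]\rangle_\chi,
$$

$$
[Y,[L,Y]]=2\int dk\,\nu|y|^2+\sum_i\big([Y,[w_i,Y]]\,w_i-[w_i,Y]^2\big).
$$

Here $[w_i,Y]$ is $i\sigma$ times a soft field, while $\int\nu|y|^2$ and $[Y,[w_i,Y]]$ are numbers of order $\sigma^3$.

## 3. Fully correlated states

The state in equilibrium with all the modes is formally $W(F)\varphi$. For $u\neq0$ the function $F$ is not square integrable, so we approach this state through $W_\lambda\varphi$, where $W_\lambda=W(F1_{\omega>\lambda})$.

The coefficients of $W_\lambda^\dagger H(P)W_\lambda$ converge to those of $\hat H(P)$, so $\|LW_\lambda\varphi\|\to0$. Apply (9) to $\chi_\lambda=(1+L)^{-1}W_\lambda\varphi$. The term $b(k)L\chi_\lambda$ tends to zero in mean square on every frequency shell away from the origin. By (11) and (12) with $\varepsilon=\nu$,

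$$
\|(L_k+\nu)^{-1}j(k)\chi_\lambda\|\le C/\omega+o(1).
$$

Now $W_\lambda^\dagger b(k)W_\lambda=a(k)$ for $\omega>\lambda$, and $W_\lambda^\dagger\chi_\lambda\to\varphi$. Lower semicontinuity gives an infrared bound of the kind used in [15]:

$$
\int_{\omega<\sigma}dk\,\|a(k)\varphi\|^2\le C\sigma . \tag{16}
$$

The state dressed only above $\varpi$ therefore satisfies

$$
\psi_\varpi:=W(F1_{\omega>\varpi})\varphi=\chi_\varpi\otimes|0_{\omega<\varpi}\rangle+O(\sqrt\varpi), \tag{17}
$$

with $\chi_\varpi$ a unit vector of the higher modes. In the soluble model of [4], $\varphi$ is the vacuum and (17) is the partially correlated state used there.

Let $J(n)=[u-n(n\cdot u)]/(1-n\cdot u)$. The squared distance between the two clouds, per unit of $\ln\omega$, is the usual soft photon exponent

$$
\gamma(u,u')=\frac{\alpha}{4\pi^2}\int dn\,|J-J'|^2=\frac{2\alpha}{\pi}(\vartheta\coth\vartheta-1), \tag{18}
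$$

where $\vartheta$ is the relative rapidity of $u$ and $u'$. For $\varpi/2\le\lambda\le\varpi$, equation (17) gives

$$
\langle\psi'_\lambda,\psi_\lambda\rangle=(\lambda/\varpi)^{\gamma/2}\langle\psi'_\varpi,\psi_\varpi\rangle+O(\sqrt\varpi).
$$

Thus the overlap vanishes in the fully correlated limit. If $\gamma<1$, summing over dyadic intervals gives

$$
\langle\psi'_\varpi,\psi_\varpi\rangle=Z\,\varpi^{\gamma/2}+O(\sqrt\varpi), \tag{19}
$$

with $Z$ independent of $\varpi$.

## 4. Partially correlated states

We now evolve the states (17). For $t\le1/\varpi$ a coherent state approximation suffices. For later times we keep $t$ fixed and derive a differential equation in the initial dressing, starting from a state dressed down to the frequency $1/t$.

**Energy of the initial states.** Let $|h|\le|F|1_{\omega<\sigma}$, with $F-h$ square integrable. Put $\psi=W(F-h)\varphi$, which belongs to $\mathcal D$, and $\tilde a=b+h$. By (16),

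$$
\int_<dk\,\|\tilde a(k)\psi\|^2\le C\sigma . \tag{20}
$$

The eigenvalue equation for $\varphi$ says that $\psi$ is annihilated by $L$ after the substitution $a\to a+h$. This substitution sends $w$ to $w-Y$, where

$$
Y=a(kh)+a^\dagger(kh)+\int dk\,\big(k|h|^2+2g\,\mathrm{Re}\,h\big)
$$

has soft fields as components. By (8),

$$
L\psi=\Big[\int dk\,\nu|h|^2-\tilde a(\nu h)-\tilde a^\dagger(\nu h)\Big]\psi+r,\qquad r=\tfrac12(w\cdot Y+Y\cdot w-Y^2)\psi . \tag{21}
$$

By (20), the first term and $Y\psi$ are $O(\sigma)$. By (15),

$$
\|r-w\cdot Y\psi\|\le C\sigma\|(L+\sigma)\psi\|,\qquad \|w\cdot Y\psi\|\le C\sigma+C\sqrt\sigma\,\|(L+\sigma)\psi\| .
$$

Hence $\|L\psi\|\le C\sigma$. Using (11), (15) and (20) again, we obtain

$$
\langle L\rangle_\psi=\int dk\,\nu|h|^2+O(\sigma^{3/2}),\qquad |\langle\chi,r\rangle|\le C\sigma^{3/2} \tag{22}
$$

for every unit vector $\chi$ with $\|L\chi\|\le C\sigma$.

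**Short times.** From now on $h=F\theta$ and $h'=F'\theta$. The profile $\theta(\omega)\in[0,1]$ equals 1 on $[0,\sigma/2]$ and vanishes above $\sigma\le\varpi$. We write $\psi_t=e^{-itL}\psi$. Consider

$$
\chi_t=e^{i\Theta(t)}W(F-he^{-i\nu t})\varphi,\qquad \Theta(t)=-\int dk\,Fh\sin\nu t .
$$

Differentiating the Weyl operator shows that $i\partial_t\chi_t$ is the first term of (21), with $h$ replaced by $he^{-i\nu t}$. By (22), $|\partial_t\langle\psi_t,\chi_t\rangle|\le C\sigma^{3/2}$, and so

$$
\|\psi_t-\chi_t\|\le C\sigma^{1/4}\qquad(0\le t\le1/\sigma). \tag{23}
$$

Let $X$ be any operator on the modes above $\varpi$ with $\|X\|\le1$. Put $D=\langle\psi'_t,X\psi_t\rangle$ and $D_0=\langle\psi'_\varpi,X\psi_\varpi\rangle$. By (17), (23) and the scalar product of coherent states,

$$
D=e^{\Lambda}D_0+O(\varpi^{1/4})\qquad(0\le t\le1/\sigma), \tag{24}
$$

where

$$
\begin{aligned}
\Lambda=\int_{\omega<\varpi}dk\,\Big\{&\theta\big[F(F-F')e^{-i\nu t}+F'(F'-F)e^{i\nu't}\big]\\
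&+\theta^2\big[FF'e^{-i(\nu-\nu')t}-\tfrac12F^2-\tfrac12F'^2\big]-\tfrac12(F-F')^2\Big\}.
\end{aligned} \tag{25}
$$

**Escape of the photons.** We need a propagation estimate, in the spirit of [18], expressing that photons outrun the particle. Let $0\le\zeta\le1$ be smooth, equal to 1 on $[-1,1]$ and supported in $(-2,2)$. For $\omega\le\sigma\le\varepsilon$ define $U_k(s)=\zeta(L_k/\varepsilon)e^{-isL_k}$. We claim that

$$
\|[1-\zeta(L_k/\varepsilon)]\chi\|\le C\varepsilon^{-1}\|(L+\sigma)\chi\|,\qquad \|\nabla_kU_k(s)\|\le C(\sqrt\varepsilon\,|s|+\varepsilon^{-1/2}). \tag{26}
$$

Moreover, if $\beta$ is continuous and supported in $[0,\sigma]$, then for every direction $n$

$$
\Big\|(1+L/\varepsilon)^{1/2}\int d\omega\,\beta(\omega)e^{-is\nu}U_{\omega n}(s)\Big\|\le C\min_{m=0,1,2}|s|^{-m}\|\partial^m\beta\|_1 . \tag{27}
$$

Here $\|\partial^2\beta\|_1$ means the total variation of $\partial\beta$.

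The first bound in (26) follows from $\|L_k\chi\|\le C\|(L+\sigma)\chi\|$. For the others, put

$$
G_k=(1+L_k/\varepsilon)^{-1},\qquad K_k=(1+L/\varepsilon)^{1/2}G_k .
$$

By (12) both are analytic and uniformly bounded for $|k|<2c\sqrt\varepsilon$. Their $m$-th derivatives are therefore $O(\varepsilon^{-m/2})$ for $|k|\le c\sqrt\varepsilon$. For real $k$ the same holds for $z(L_k/\varepsilon)$ with $z\in C_c^\infty$. Indeed, this is a smooth function of $G_k$, and one can differentiate its Fourier representation by Duhamel's formula.

Choose $z(x)=x$ on $[-2,2]$, and set $Q_k=\varepsilon z(L_k/\varepsilon)$ and $V_k=(1+L_k/\varepsilon)\zeta(L_k/\varepsilon)$. Then

$$
U_k(s)=e^{-isQ_k}\zeta(L_k/\varepsilon),\qquad (1+L/\varepsilon)^{1/2}U_k(s)=K_ke^{-isQ_k}V_k .
$$

The first identity completes the proof of (26).

For (27), take $s>0$, the other sign being symmetric. Put $\tau=\sqrt\varepsilon\,s$ and $\mu=1-n\cdot u$. Since $\|\beta\|_1\le\sigma^m\|\partial^m\beta\|_1$, the case $\tau\le1$ is immediate. For $\tau>1$, cut off $K,Q,V$ smoothly in $\omega/\sqrt\varepsilon$, without changing them on $[0,\sigma]$.

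Let $f^{[N]}$ be the convolution of $f$ with $N\phi(N\omega)$, where $\phi$ is a real Schwartz function whose Fourier transform is 1 near 0 and is supported in $[-1,1]$. Then $f^{[N]}$ is entire and, in both $L^1$ and $L^\infty$,

$$
\|f-f^{[N]}\|\le CN^{-m}\|\partial^mf\|,\qquad \|f^{[N]}(\cdot-iy)\|\le Ce^{2N|y|}\|f\| .
$$

We now make three changes in the integral.

1. Replacing $\beta$ by $\beta^{[\mu s/8]}$ costs $Cs^{-m}\|\partial^m\beta\|_1$.
2. Replacing $K,Q,V$ by their convolutions with $N=\sqrt{\tau/\varepsilon}$ costs $C\|\beta\|_1\tau^{-2}$, as follows by using six derivatives.
3. We move the contour to $\mathrm{Im}\,\omega=-1/N$. There $Q^{[N]}$ differs from a self-adjoint operator by at most $C\sqrt\varepsilon/N$.

The resulting integral is bounded by

$$
C\|\beta\|_1\exp\!\big[-(s/N)(\tfrac34\mu-C\sqrt\varepsilon)\big]\le C\|\beta\|_1e^{-\mu\sqrt\tau/2}.
$$

Since $\|\beta\|_1\tau^{-2}\le s^{-m}\|\partial^m\beta\|_1$, this proves (27).

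Call a function $\theta$ *admissible* if it vanishes above $\sigma$, is constant on $[0,\sigma/2]$, and obeys $\|\partial\theta\|_1\le C$ and $\|\partial^2\theta\|_1\le C\sigma^{-2}$. Let $f=(\nu/\sigma)F\theta$ with $\theta$ admissible, or $f=F\theta$ with $\theta$ admissible and zero near the origin.

In polar coordinates, $\omega^2f(g+kF)$ is a bounded angular factor times a function $\beta(\omega)$. For this function the right side of (27) is at most $C\min(\sigma,s^{-1},(\sigma s)^{-2})$. The scalar part of $j(k)$ carries an extra factor $\omega\le\sqrt\varepsilon$. With $\ell=\ln(1/\sigma)$, equations (11) and (27) therefore give, for any vectors $\chi_s$ and $\chi$,

$$
\int_0^\infty ds\,\Big|\int dk\,f\,\langle j(k)\chi_s,e^{-is\nu}U_k(s)\chi\rangle\Big|\le C\ell\,\|\chi\|\sup_s\|(L+\varepsilon)^{1/2}\chi_s\| . \tag{28}
$$

**Absence of further radiation.** Let the profile be admissible, and write

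$$
b(k)\psi_t=-h(k)\,\Xi(k)+R(k),\qquad \Xi(k)=e^{-it(L_k+\nu)}\psi .
$$

The first term describes the photons radiated while the cloud forms, with their recoil included exactly. We show that they exhaust the available energy, so that $R$ remains small at all times.

Use the scalar product $(R_1,R_2)=\sigma^{-1}\int_<dk\,\nu\langle R_1,R_2\rangle$, with norm $[\![\cdot]\!]$. Energy conservation, (14) and (22) give

$$
[\![b\psi_t]\!]^2\le[\![h\Xi]\!]^2+C\sqrt\sigma,\qquad\text{hence}\qquad[\![R]\!]^2\le C\sqrt\sigma+2\,\mathrm{Re}\,(R,h\Xi).
$$

By (26), replacing $\Xi$ by $e^{-it\nu}U_k(t)\psi$ in the last term costs $C(\sigma/\varepsilon)[\![R]\!]$. By (10),

$$
R(k)=e^{-it(L_k+\nu)}\tilde a(k)\psi+i\int_0^tds\,e^{-i(t-s)(L_k+\nu)}j(k)\psi_s .
$$

The first part contributes $O(\sqrt\sigma)$ by (20). The second contributes $O(\ell\sqrt\varepsilon)$ by (28). Choosing $\varepsilon=\sigma^{4/5}$, we conclude that

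$$
[\![R]\!]\le C\sqrt\ell\,\sigma^{1/5}\qquad\text{for all }t\ge0. \tag{29}
$$

**Variation of the initial dressing.** Let $\theta$ depend on a parameter, with derivative denoted by a dot, and suppose that $\theta$ and $\dot\theta$ are both admissible. Put $f=F\dot\theta$ and $\xi=X^\dagger\psi'_t$, so that

$$
D=\langle\xi,\psi_t\rangle,\qquad \dot\psi=[b(f)-b^\dagger(f)]\psi .
$$

Since $\sigma\dot\psi=iY\psi$ for a soft field $Y$, equation (15) gives $\|L^{1/2}\dot\psi\|\le C\sqrt\sigma$. Take $\varepsilon=\sqrt\sigma$ and $G=(1+L/\varepsilon)^{-1}$. Then $\|(1-G)\dot\psi\|\le C\sigma^{1/4}$. With $\chi=e^{itL}G\xi$, equation (20) gives

$$
\langle\xi,e^{-itL}\dot\psi\rangle=-D\int dk\,fh-\int dk\,f\,\langle b(k)\chi,\psi\rangle+O(\sigma^{1/4}).
$$

On the support of $f$, equation (13) gives $\int\|b\chi\|^2\le C\varepsilon/\sigma$. We may therefore replace $\psi$ by $\zeta(L_k/\varepsilon)\psi$ in the last integral, at a cost $C\sqrt{\sigma/\varepsilon}$. By (10), applied to $\chi$, and by (28), this integral becomes

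$$
\int dk\,f\,\langle b(k)G\xi,e^{-it\nu}U_k(t)\psi\rangle+O(\ell\sqrt\varepsilon).
$$

From (9),

$$
b(k)G\xi=\tilde G_k\big[b(k)\xi+\varepsilon^{-1}j(k)G\xi\big],\qquad \tilde G_k=[1+(L_k+\nu)/\varepsilon]^{-1}.
$$

By (11), $\|\tilde G_kj(k)G\|\le C\sqrt{\varepsilon/\omega}$, so the second term contributes $O(\sigma/\sqrt\varepsilon)$. In the first term, $\tilde G_k$ and $\zeta$ can be removed at a cost $O(\sigma/\varepsilon)$. This uses $\int\|b\xi\|^2\le C$ on the support of $f$, which follows from (13) for $P'$. Thus

$$
\langle\xi,e^{-itL}\dot\psi\rangle=-D\int dk\,fh-\int dk\,f\,\langle b(k)\xi,\Xi(k)\rangle+O(\ell\sigma^{1/4}). \tag{30}
$$

The operator $X$ commutes with the soft modes, so

$$
b(k)\xi=X^\dagger\big[(F'-F)\psi'_t-h'\,\Xi'(k)+R'(k)\big].
$$

By (29), the right side of (30) equals

$$
-D\int dk\,fh+\int dk\,f(F-F')e^{-i\nu t}D_1(k)+\int dk\,fh'e^{-i(\nu-\nu')t}D_2(k)+O(\sigma^{1/6}), \tag{31}
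$$

where

$$
D_1(k)=\langle\psi'_t,Xe^{-itL_k}\psi\rangle,\qquad D_2(k)=\langle e^{-itL'_k}\psi',Xe^{-itL_k}\psi\rangle .
$$

It remains to replace $D_1$ and $D_2$ by their common value $D$ at $k=0$. Insert cut offs $\zeta$ with $\varepsilon=\sigma^{2/3}$, at a cost $O(\sigma^{1/3})$. By (26), the gradients of $D_1$ and $D_2$ are then at most $C(\sqrt\varepsilon\,t+\varepsilon^{-1/2})$.

After the polarization sum, the amplitudes multiplying the exponentials in (31) have $L^1$ norm $O(1)$, and their gradients have $L^1$ norm $O(1/\sigma)$. For $\sigma t\le1$ we estimate $D_i(k)-D_i(0)$ directly. For $\sigma t>1$ we first integrate by parts, radially in the $D_1$ integral and along $u-u'$ in the $D_2$ integral. In either case the error is at most

$$
C(\sqrt\varepsilon\,t+\varepsilon^{-1/2})\min(\sigma,1/t)\le C\sigma^{1/3}.
$$

The term containing $\dot\psi'$ is obtained by exchanging $P$ with $P'$ and conjugating. Adding the two terms and comparing with (25), we obtain

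$$
\dot D=\dot\Lambda\,D+O(\sigma^{1/6}),\qquad\text{uniformly in }t\ge0. \tag{32}
$$

**All times.** Let $t>1/\varpi$. We integrate (32) in two stages.

First take $\theta=\theta_0(\omega/\sigma)$, with $\theta_0$ smooth and non-increasing, and let $\ln\sigma$ run from $-\ln t$ to $\ln\varpi$. At the starting point (24) applies. The non-oscillating part of $\dot\Lambda$ is $-\int\theta\dot\theta(F^2+F'^2)\le0$. The oscillating parts are $O(1/\sigma t)$ by integration by parts. Hence the integral of $\mathrm{Re}\,\dot\Lambda$ over any subinterval is bounded above, independently of $t$.

Then, at $\sigma=\varpi$, interpolate linearly to the admissible profile that equals 1 up to $\varpi-\varpi^2$ and falls linearly to 0 at $\varpi$. In this stage $|\dot\Lambda|\le C$.

Gronwall's inequality now gives $D-e^\Lambda D_0=O(\varpi^{1/6})$. Replacing the last profile by the step $1_{\omega<\varpi}$ changes the states by $O(\sqrt\varpi)$ and $\Lambda$ by $O(\varpi)$. For $t\le1/\varpi$, equation (24) applies directly to the step.

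For the step profile, the radial integral in (25) gives $\Lambda=\Gamma(\varpi t)$, where

$$
\begin{aligned}
\Gamma(\tau)=-\frac{\alpha}{4\pi^2}\int dn\,\Big[&J\cdot(J-J')\,I\big(\tau(1-n\cdot u)\big)+J'\cdot(J'-J)\,I\big(-\tau(1-n\cdot u')\big)\\
&+J\cdot J'\,I\big(\tau\,n\cdot(u'-u)\big)\Big],\qquad I(x)=\int_0^x\frac{1-e^{-iy}}{y}\,dy .
\end{aligned} \tag{33}
$$

Taking the supremum over $X$, we have proved the following.

> **Theorem 1.** Let $\alpha$ and $\Omega$ be arbitrary, and let $P,P'$ be regular momenta with $u\ne u'$. There are $\varpi_0>0$ and $C<\infty$ such that, for the initial states (17), all $0<\varpi\le\varpi_0$ and all $t\ge0$,
> $$
> \big\|\varrho(t)-e^{-it[E(P)-E(P')]}\,e^{\Gamma(\varpi t)}\varrho(0)\big\|_1\le C\varpi^{1/6}. \tag{34}
> $$

By (17), $\|\varrho(0)\|_1=1-O(\sqrt\varpi)$, so the error in (34) is small compared with the initial coherence. The theorem also holds if the modes below $\varpi$ are put exactly in the vacuum. For $\gamma<1$, taking the trace and using (19) gives

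$$
\rho^{P,P'}(t)=C_PC_{P'}^*\,e^{-it[E(P)-E(P')]}\Big[Z\,\varpi^{\gamma/2}e^{\Gamma(\varpi t)}+O(\varpi^{1/6})\Big]. \tag{35}
$$

The theorem also covers observables involving the canonical momentum, through $e^{iy\cdot p}=e^{iy\cdot P}e^{-iy\cdot P_f}$. The high frequency part of the last factor is an allowed $X$. By (13), its soft part adds an error $O(|y|\varpi)$.

For small velocities at fixed $\tau$, to leading order,

$$
\Gamma(\tau)\simeq-\frac{2\alpha}{3\pi}\Big[|u-u'|^2\,\mathrm{Re}\,I(\tau)+i(u^2-u'^2)\,\mathrm{Si}(\tau)\Big],\qquad \frac\gamma2\simeq\frac{\alpha}{3\pi}|u-u'|^2 . \tag{36}
$$

Then (35) has the time and $\varpi$ dependence found in [4], with the physical velocities in place of $p/m_0$. The phase linear in $\varpi t$ appearing there is contained in the exact energies.

The last term of (33) is absent in the dipole approximation. It arises because the recoil from a photon $k$ shifts the fringes by the phase $k\cdot(u-u')t$. It becomes important when $\varpi t\,|u-u'|\gtrsim1$. Since $\mathrm{Re}\,I(x)=\ln|x|+O(1)$ for large $|x|$, we have $\mathrm{Re}\,\Gamma(\tau)=-\kappa\ln\tau+O(1)$ for large $\tau$, where

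$$
\kappa=\tfrac12\big[\gamma(u,u')+\gamma(u,0)+\gamma(u',0)\big]\simeq\frac{2\alpha}{3\pi}\big(|u-u'|^2+u\cdot u'\big). \tag{37}
$$

The dipole exponent lacks the term $u\cdot u'$, which is of the same order in the velocities. For slow packets moving in opposite directions at equal speed, $\kappa$ is three quarters of the dipole value. For nearly equal velocities it is much larger than that value.

## 5. Arbitrarily correlated states

We now drop any assumption on the form of the initial states. Let $\psi$ and $\psi'$ be unit vectors in the spectral subspaces $L\le\varepsilon/2$ and $L'\le\varepsilon/2$, where $\varepsilon$ will be fixed below. We show that arbitrarily many modes come to record the velocity.

Take a non-zero smooth function $\theta_1\ge0$ supported in $(1/2,1)$. For $\sigma\le\varepsilon$, let $e_\sigma$ be the normalized mode proportional to $(F-F')\theta_1(\omega/\sigma)$. Let $\Pi_\sigma$ and $\Pi'_\sigma$ project on the kernels of $b(e_\sigma)$ and $b'(e_\sigma)$. They select two coherent states of this mode. By scale invariance their overlap

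$$
q=\|\Pi'_\sigma\Pi_\sigma\|=\exp\big[-\tfrac12\langle e_\sigma,F-F'\rangle^2\big]<1
$$

does not depend on $\sigma$.

**Relaxation of one mode.** Define

$$
S_\sigma=i\int_0^\infty ds\int dk\,e_\sigma(k)\,e^{-is\nu}U_k(s)\,j(k)\,e^{isL}\zeta(L/\varepsilon). \tag{38}
$$

Apply (11) and (27) to the adjoint. Here $\|\partial^2\beta\|_1\le C/\sigma$, so no logarithm appears. The integral over $s$ converges in norm, and $\|S_\sigma\|\le\eta:=C\sqrt\varepsilon$. We claim that

$$
\limsup_{t\to\infty}\|[b(e_\sigma)-S_\sigma]\psi_t\|\le C\sigma/\varepsilon . \tag{39}
$$

Iterating (9) gives

$$
1(L_k\ge\varepsilon)\,b(k)\psi_t=\sum_{m\ge0}(L_k+\nu)^{-m-1}1(L_k\ge\varepsilon)\,j(k)L^m\psi_t,
$$

whose norm is at most $C\varepsilon^{-1}\omega^{-1/2}$. Inserting $\zeta(L_k/\varepsilon)$ in front of $b(k)$ in $b(e_\sigma)\psi_t$ therefore costs $C\sigma/\varepsilon$.

Now use (10). Its second term gives $S_\sigma\psi_t+o(1)$. Its first term gives $\int dk\,e_\sigma e^{-it\nu}U_k(t)b(k)\psi$. This tends to zero by (27), after approximating $b(k)\psi$ in mean square by finite sums of fixed vectors with coefficients smooth in $\omega$. This proves (39).

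**Separation of scales.** For fixed $\sigma$ we have

$$
\lim_{\lambda\to0}\|[\Pi_\lambda,S_\sigma]\|=0 . \tag{40}
$$

To see this, fix a complex number $z$. Conjugation by $W(ze_\lambda)$ changes $w$ by a soft field at scale $\lambda$. By (8) and (13), it changes $L_k$ by a form bounded by $O(\sqrt\lambda)(L+1)$. Consequently $W(ze_\lambda)$ asymptotically commutes, in norm, with $(L_k+1)^{-1}$ and with $w(L+1)^{-1}$.

The same then holds for continuous compactly supported functions of $L_k$ and $L$, and hence for the norm convergent integral (38). Finally, $\Pi_\lambda$ is the integral of $W(ze_\lambda)$, up to a phase, against $\pi^{-1}e^{-|z|^2/2}d^2z$. Dominated convergence gives (40).

**Many modes.** Fix $N$ and $\delta>0$. Choose $\varpi>\sigma_1>\dots>\sigma_N$ successively, with disjoint shells. Take them so small that (39) and all the commutators $[\Pi_{\sigma_l},S_{\sigma_i}]$ with $l>i$ are bounded by $\delta$, for both momenta. For $\mathcal I\subset\{1,\dots,N\}$ put

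$$
\Pi^\perp_{\mathcal I}=\prod_{i\in\mathcal I}(1-\Pi_{\sigma_i}),\qquad d_{\mathcal I}=\limsup_{t\to\infty}\|\Pi^\perp_{\mathcal I}\psi_t\| .
$$

Let $i$ be the smallest index in $\mathcal I$. We use $\|(1-\Pi_{\sigma_i})\chi\|\le\|b(e_{\sigma_i})\chi\|$, replace $b(e_{\sigma_i})$ by $S_{\sigma_i}$, and commute the latter through the remaining projections. This gives

$$
d_{\mathcal I}\le\eta\,d_{\mathcal I\setminus\{i\}}+N\delta,\qquad\text{hence}\qquad d_{\mathcal I}\le\eta^{|\mathcal I|}+N^2\delta .
$$

Decompose $\psi_t$ and $\psi'_t$ according to the sets $\mathcal I$ and $\mathcal I'$ of modes that are not in their respective coherent states. Every mode outside $\mathcal I\cup\mathcal I'$ contributes a factor $q$ to $\langle\psi'_t,X\psi_t\rangle$, for any $X$ acting above $\varpi$. Letting $\delta\to0$, we obtain

$$
\limsup_{t\to\infty}\|\varrho(t)\|_1\le\sum_{\mathcal I,\mathcal I'}\eta^{|\mathcal I|+|\mathcal I'|}q^{N-|\mathcal I\cup\mathcal I'|}=(q+2\eta+\eta^2)^N .
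$$

Choose $\varepsilon$ so that $q+2\eta+\eta^2<1$, and let $N\to\infty$. Splitting general vectors at the energy $\varepsilon_0=\varepsilon/2$ gives our second result.

> **Theorem 2.** Let $\alpha$ and $\Omega$ be arbitrary, and let $P,P'$ be regular momenta with $u\ne u'$. There is $\varepsilon_0>0$ such that, for all unit vectors $\psi,\psi'$ in Fock space and every $\varpi>0$,
> $$
> \limsup_{t\to\infty}\|\varrho(t)\|_1\le\|1(L>\varepsilon_0)\psi\|+\|1(L'>\varepsilon_0)\psi'\| . \tag{41}
> $$
> In particular, $\rho^{P,P'}(t)\to0$ for all initial states with excess energy at most $\varepsilon_0$.

## 6. Summary and Conclusions

We have obtained the effect of initial correlations on zero temperature decoherence directly from the minimal coupling Hamiltonian. For a particle dressed above $\varpi$, the coherence follows (34) at all times and at any coupling. The result of [4] is its low velocity limit at fixed $\varpi t$. The quadratic and logarithmic regimes found there persist, but after a time of order $(\varpi|u-u'|)^{-1}$ recoil changes the exponent to (37).

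Two mechanisms replace exact solubility. A small excess energy keeps the velocity close to $\nabla E(P)$. The photons radiated during the dressing carry away nearly all of that excess, which excludes significant later emission.

Theorem 2 shows that the loss of coherence does not depend on a special preparation. Below a fixed excess energy, correlations can delay it but cannot prevent it, even if the observer controls every mode above an arbitrarily small frequency. This extends the dynamical superselection of the soluble models [6] to the low energy states of the interacting theory.

The results have the following limits.

- They concern a spinless particle and almost every momentum below $m_0c$. The constants are not uniform as $u'\to u$.
- The error in (34) is additive. The power law is therefore established while $(\varpi t)^{-\kappa}$ exceeds that error, a range of $\varpi t$ that grows without bound as $\varpi\to0$. We do not expect the exponent $1/6$ to be optimal.
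- We have not evaluated $Z$ in (35) or proved that it is non-zero. Equation (34) does not involve it.
- Theorem 2 gives no rate of decay.
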